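# A short proof of the small-strain limit for finite plasticity in $P^\top P$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandi and Stefanelli proved that quasistatic evolutions of their finite-strain gradient plasticity model converge at small strain to the solution of linearized plasticity. We give a short proof. It uses no mutual recovery sequence, no abstract theory of evolutionary $\Gamma$-convergence, no Young measures and no compactness in time. It needs fewer hypotheses and gives strong $H^1$ convergence, uniformly in time.

## 1. Introduction

### Known results

Dal Maso, Negri and Percivale [DNP] derived linear elasticity from finite elasticity, using the rigidity estimate of Friesecke, James and Müller [FJM1]. Agostiniani, Dal Maso and DeSimone [ADD] obtained strong convergence in the energy space by an equi-integrability argument. Mielke and Stefanelli [MS] linearized quasistatic finite plasticity by the evolutionary $\Gamma$-convergence method of Mielke, Roubíček and Stefanelli [MRS]. Their central step is a *mutual recovery sequence*: a sequence of competitors built from the unknown solutions. Related limits are studied in [D, SS, NR].

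Our subject is the main convergence theorem of Grandi and Stefanelli [GS, Theorem 8.1]. It concerns a model written in the plastic Cauchy–Green tensor $C_p=P^\top P$, with a gradient term $|\nabla C_p|^2$.

The only proof of this theorem that I know is theirs, which follows [MS]. It combines the abstract theorem of [MRS], two lower bounds based on a Young-measure lemma, and a six-step construction of a mutual recovery sequence. That construction needs a stress bound, a contour-integral estimate for the matrix logarithm, and a nonexpansive retraction defined by a matrix differential equation. For strong convergence they refer to further arguments in [MS].

### What is new

Three observations replace this machinery.

1. **Fixed competitors suffice.** The gradient term makes the plastic strains compact in $L^2$, so the dissipation to a fixed Lipschitz state converges. It is a known principle that continuous convergence of the dissipation makes mutual recovery sequences unnecessary [MRS, MR]. The point is that it applies here.
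2. **Rigidity can be applied to the difference $u_\varepsilon-u$.** This gives one inequality that contains both the lower bound for the energy and strong convergence (Lemma 3).
3. **The two evolutions can be compared directly.** One integration by parts estimates their distance (Lemma 5). The computation adapts the classical uniqueness proof for Moreau's sweeping process [M].

Besides textbook analysis, the proof uses two published results, both stated below: the rigidity estimate and the solvability of the *linear* problem. The proof in [GS] also uses both. No lemma of [GS], [MS] or [MRS] is used.

The following hypotheses of [GS] turn out to be unnecessary:

- the stress bound $|F^\top\partial W_e(F)|\le c(1+W_e(F))$;
- $C^1$ regularity of the energy densities, and isotropy;
- the special shape of the domain of the hardening energy;
- convergence of the initial energies.

As in [GS, Theorem 8.1], the finite-strain evolutions are taken as given. Their existence is a separate result [GS, Theorem 7.1].

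## 2. The theorem

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain, and let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Let $\mathbb S$ be the space of symmetric trace-free $3\times3$ matrices. Then $\mathbb M=\exp\mathbb S$ is the set of symmetric positive definite matrices of determinant one. We write $|\cdot|$ for the Frobenius norm, $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, and $|A|_{\mathbb C}^2=A:\mathbb CA$. The constants $c,C>0$ depend only on the data.

The state space is
$$Q=U\times H^1(\Omega;\mathbb S),\qquad U=\{u\in H^1(\Omega;\mathbb R^3):u=0\text{ on }\Gamma\}.$$
A state $q=(u,z)$ represents the deformation $\mathrm{id}+\varepsilon u$ and the plastic tensor $C_p=e^{2\varepsilon z}$.

Fix constants $\mu,\rho,L>0$, symmetric fourth-order tensors $\mathbb C,\mathbb H$, and Borel functions $W_e:\mathbb R^{3\times3}\to[0,\infty]$ and $W_p:\mathbb M\to[0,\infty]$. We assume:

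- **(H1)** $W_e(F)\ge c\operatorname{dist}^2(F,SO(3))$, and $W_e(I+A)=\frac12|A^{\rm sym}|_{\mathbb C}^2+o(|A|^2)$ as $A\to0$.
- **(H2)** $W_p(e^{2z})=\infty$ for $|z|>L$, and $W_p(e^{2z})=\frac12|z|_{\mathbb H}^2+o(|z|^2)$ as $z\to0$.
- **(H3)** $W_p(e^{2z})\ge c|z|^2$.
- **(H4)** The Lipschitz maps in $U$ are dense in $U$.
- **(H5)** The load $\ell$ belongs to $W^{1,1}(0,T;U^*)$.

The stored energies are
$$\mathcal W_\varepsilon(q)=\frac1{\varepsilon^2}\int_\Omega W_e\big((I+\varepsilon\nabla u)e^{-\varepsilon z}\big)+W_p(e^{2\varepsilon z})+\frac\mu2|\nabla e^{2\varepsilon z}|^2\,dx\qquad(\varepsilon>0),$$
$$\mathcal W_0(q)=\int_\Omega\frac12|(\nabla u)^{\rm sym}-z|_{\mathbb C}^2+\frac12|z|_{\mathbb H}^2+2\mu|\nabla z|^2\,dx.$$
In accordance with (H2), $\mathcal W_\varepsilon(q)=\infty$ unless $\varepsilon|z|\le L$ a.e.

The dissipation distance on $\mathbb M$ is
$$D(\gamma_0,\gamma_1)=\rho\,\inf\int_0^1|\gamma^{-1/2}\dot\gamma\,\gamma^{-1/2}|\,ds,\tag{1}$$
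where the infimum is over $C^1$ paths $\gamma$ in $\mathbb M$ from $\gamma_0$ to $\gamma_1$. The integrand $|\gamma^{-1}\dot\gamma|$, which also appears in [GS], may be used instead. Put
$$\mathcal D_\varepsilon(q,\hat q)=\frac1{2\varepsilon}\int_\Omega D(e^{2\varepsilon z},e^{2\varepsilon\hat z})\,dx,\qquad \mathcal D_0(q,\hat q)=\Psi(\hat q-q),\qquad\Psi(q)=\rho\|z\|_1.$$

For $\varepsilon\ge0$ let $\mathcal E_\varepsilon(t,q)=\mathcal W_\varepsilon(q)-\ell(t)u$. The *stable set* $S_\varepsilon(t)$ consists of the states $q$ of finite energy such that
$$\mathcal E_\varepsilon(t,q)\le\mathcal E_\varepsilon(t,\hat q)+\mathcal D_\varepsilon(q,\hat q)\qquad\text{for all Lipschitz }\hat q\in Q.\tag{2}$$
An *energetic solution at level $\varepsilon$* is a map $q:[0,T]\to Q$ such that $s\mapsto\dot\ell(s)u(s)$ is integrable and, for every $t$, we have $q(t)\in S_\varepsilon(t)$ and
$$\mathcal E_\varepsilon(t,q(t))+\operatorname{Diss}_\varepsilon(q;t)=\mathcal E_\varepsilon(0,q(0))-\int_0^t\dot\ell(s)u(s)\,ds.\tag{3}$$
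Here $\operatorname{Diss}_\varepsilon(q;t)$ is the supremum of $\sum_i\mathcal D_\varepsilon(q(t_{i-1}),q(t_i))$ over partitions of $[0,t]$. The usual definition requires (2) for more competitors, so ours includes it.

**Theorem.** *Assume (H1)–(H5). Let $q_\varepsilon$ be energetic solutions at levels $\varepsilon\to0$, with $q_\varepsilon(0)\rightharpoonup q^0$ weakly in $Q$. Then there is exactly one energetic solution $q$ at level $0$ with $q(0)=q^0$. It belongs to $W^{1,1}(0,T;Q)$ and solves the linearized plasticity system $0\in\partial\Psi(\dot q)+\partial_q\mathcal E_0(t,q)$. Uniformly in $t\in[0,T]$,*
$$q_\varepsilon(t)\to q(t)\quad\text{strongly in }H^1\times H^1,$$
$$\mathcal E_\varepsilon(t,q_\varepsilon(t))\to\mathcal E_0(t,q(t)),\qquad\operatorname{Diss}_\varepsilon(q_\varepsilon;t)\to\operatorname{Diss}_0(q;t).$$

Sections 3–5 contain the proof. Section 6 checks that the theorem contains [GS, Theorem 8.1].

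## 3. The dissipation and the energy

**Lemma 1.** *Let $Z(s)$ be a $C^1$ curve of symmetric matrices, and let $\gamma=e^Z$. Then*
$$|\dot\gamma|\ge e^{-|Z|}|\dot Z|,\qquad|\dot Z|\le|\gamma^{-1/2}\dot\gamma\,\gamma^{-1/2}|\le|\gamma^{-1}\dot\gamma|\le e^{2|Z|}|\dot Z|.$$

*Proof.* We have $\dot\gamma=\int_0^1e^{\sigma Z}\dot Ze^{(1-\sigma)Z}d\sigma$. Fix $s$ and work in an orthonormal eigenbasis of $Z(s)$, with eigenvalues $\lambda_i$. Then $\dot\gamma_{ij}=\theta_{ij}\dot Z_{ij}$, where by Jensen's inequality
$$e^{(\lambda_i+\lambda_j)/2}\le\theta_{ij}=\int_0^1e^{\sigma\lambda_i+(1-\sigma)\lambda_j}d\sigma\le e^{|Z|}.$$
This gives every claim except $|\gamma^{-1/2}\dot\gamma\gamma^{-1/2}|\le|\gamma^{-1}\dot\gamma|$. That one follows from $\dot\gamma_{ij}=\dot\gamma_{ji}$ and $2e^{-\lambda_i-\lambda_j}\le e^{-2\lambda_i}+e^{-2\lambda_j}$. ∎

The bound $|\dot Z|\le|\gamma^{-1/2}\dot\gamma\gamma^{-1/2}|$ is the classical exponential metric increasing property [B, Chapter 6].

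Apply the lower bound to an arbitrary path in (1), and the upper bound to the path for which $Z$ is affine. For either integrand, and all $z,\hat z\in\mathbb S$, we get
$$\rho|\hat z-z|\le\frac1{2\varepsilon}D(e^{2\varepsilon z},e^{2\varepsilon\hat z})\le\rho\,e^{4\varepsilon\max(|z|,|\hat z|)}|\hat z-z|.\tag{4}$$
Since $e^{4s}\le1+Cs$ on $[0,L]$, states with $\varepsilon|z|,\varepsilon|\hat z|\le L$ a.e. satisfy
$$\Psi(\hat q-q)\le\mathcal D_\varepsilon(q,\hat q)\le\Psi(\hat q-q)+C\varepsilon\big(\|z\|_2^2+\|\hat z\|_2^2\big).\tag{5}$$

We treat the three energy terms together. Write $Jq=(\nabla u,z,\nabla z)$. For $X=(A,z,B)\in\mathbb R^{3\times3}\times\mathbb S\times\mathbb S^3$, define
$$w(X)=W_e\big((I+A)e^{-z}\big)+W_p(e^{2z})+2\mu\sum_{k=1}^3|\exp'(2z)B_k|^2,$$
$$w_0(X)=\tfrac12|A^{\rm sym}-z|_{\mathbb C}^2+\tfrac12|z|_{\mathbb H}^2+2\mu|B|^2,$$
$$m(X)=\big(\operatorname{dist}^2(I+A,SO(3))+|z|^2+|B|^2\big)^{1/2}.$$
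Here $\exp'$ is the differential of the matrix exponential. Set
$$w_\varepsilon(X)=\varepsilon^{-2}w(\varepsilon X),\qquad m_\varepsilon(X)=\varepsilon^{-1}m(\varepsilon X).$$
Then $\mathcal W_\varepsilon(q)=\int_\Omega w_\varepsilon(Jq)$ for all $\varepsilon\ge0$. The function $m$ is the distance to a set, so every $m_\varepsilon$ is $1$-Lipschitz.

**Lemma 2.**

(a) *$|w_\varepsilon(X)-w_0(X)|\le o(1)|X|^2$ as $\varepsilon\to0$, uniformly for $|X|\le\varepsilon^{-1/2}$.*

(b) *$w_\varepsilon\ge c\,m_\varepsilon^2$.*

(c) *$\|Jq\|_2\le C\|m_\varepsilon(Jq)\|_2$ for every $q\in Q$, whether or not its energy is finite.*

*Proof.* (a) We have $(I+A)e^{-z}=I+A-z+O(|X|^2)$, and $\exp'(0)$ is the identity. So (H1) and (H2) give $w(X)=w_0(X)+o(|X|^2)$ as $X\to0$, which implies (a).

By scaling, it suffices to prove (b) and (c) for $\varepsilon=1$.

(b) We may assume $|z|\le L$. Put $F=(I+A)e^{-z}$. For every $R\in SO(3)$,
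$$I+A-R=(F-R)e^z+R(e^z-I).$$
Hence $\operatorname{dist}(I+A,SO(3))\le e^L\big(\operatorname{dist}(F,SO(3))+|z|\big)$. By Lemma 1, $|\exp'(2z)B_k|\ge e^{-2L}|B_k|$. Now use (H1) and (H3).

(c) This estimate is from [DNP]; we include a proof. The rigidity estimate [FJM1, Theorem 3.1] states that for every $y\in H^1(\Omega;\mathbb R^3)$ there is $R\in SO(3)$ with
$$\|\nabla y-R\|_2\le C(\Omega)\,d,\qquad d:=\|\operatorname{dist}(\nabla y,SO(3))\|_2.$$
Take $y=\mathrm{id}+u$. Since $y=\mathrm{id}$ on $\Gamma$, the Poincaré and trace inequalities give $b\in\mathbb R^3$ with
$$\|(I-R)x-b\|_{L^2(\Gamma)}\le Cd.$$
Place the origin at the barycentre of $\Gamma$. Then replacing $b$ by $0$ does not increase the left side.

If $n$ is a unit vector along the axis of $R$, then $|(I-R)x|^2=\frac12|I-R|^2|n\times x|^2$. Since $\Gamma$ has positive area, $\min_{|n|=1}\int_\Gamma|n\times x|^2>0$. Hence $|I-R|\le Cd$, and so $\|\nabla u\|_2\le Cd$. This proves (c). ∎

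Lemma 2 has two immediate consequences:
$$\mathcal W_\varepsilon(q)\ge c\|Jq\|_2^2\quad\text{for all }q\in Q,\qquad\qquad\mathcal W_\varepsilon(\hat q)\to\mathcal W_0(\hat q)\quad\text{for Lipschitz }\hat q.\tag{6}$$
Lipschitz states are dense in $Q$ by (H4), so the inequality in (6) also holds for $\varepsilon=0$. By Poincaré's inequality,
$$\|q\|^2:=2\mathcal W_0(q)$$
defines a Hilbert norm on $Q$ equivalent to the $H^1\times H^1$ norm. We write $\langle\cdot,\cdot\rangle$ for its inner product.

**Lemma 3.** *If $\varepsilon\to0$ along a sequence and $q_\varepsilon\rightharpoonup q$ in $Q$, then*
$$\mathcal W_\varepsilon(q_\varepsilon)\ge\mathcal W_0(q)+c\|q_\varepsilon-q\|^2-o(1).$$

*Proof.* Put $X=Jq$ and $Y_\varepsilon=J(q_\varepsilon-q)$, so that $Y_\varepsilon\rightharpoonup0$ in $L^2$. As in [FJM1], we use the Taylor expansion only on a large set. Let
$$G_\varepsilon=\{x\in\Omega:|X|+|Y_\varepsilon|\le\varepsilon^{-1/2}\}.$$
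Chebyshev's inequality gives $|\Omega\setminus G_\varepsilon|\to0$, so $1_{G_\varepsilon}X\to X$ strongly in $L^2$. Therefore
$$\begin{aligned}\int_{G_\varepsilon}w_\varepsilon(X+Y_\varepsilon)&=\int_{G_\varepsilon}w_0(X+Y_\varepsilon)+o(1)\\&=\mathcal W_0(q)+\int_{G_\varepsilon}w_0(Y_\varepsilon)+o(1)\\&=\mathcal W_0(q)+\int_{G_\varepsilon}w_\varepsilon(Y_\varepsilon)+o(1).\end{aligned}$$
The first and last equalities use Lemma 2(a). In the second, the cross term of the quadratic form $w_0$ tends to zero, because it pairs $1_{G_\varepsilon}X$ with $Y_\varepsilon$.

On $G_\varepsilon$ we now use $w_\varepsilon(Y_\varepsilon)\ge c\,m_\varepsilon(Y_\varepsilon)^2$. On its complement, Lemma 2(b) and the Lipschitz property of $m_\varepsilon$ give
$$w_\varepsilon(X+Y_\varepsilon)\ge c\,m_\varepsilon(X+Y_\varepsilon)^2\ge\tfrac c2\,m_\varepsilon(Y_\varepsilon)^2-c|X|^2.$$
Since $\int_{\Omega\setminus G_\varepsilon}|X|^2\to0$, adding the two parts yields
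$$\mathcal W_\varepsilon(q_\varepsilon)\ge\mathcal W_0(q)+\tfrac c2\|m_\varepsilon(Y_\varepsilon)\|_2^2-o(1).$$
Finally, apply Lemma 2(c) to the difference $q_\varepsilon-q$. ∎

## 4. Stable states

Define $f\in W^{1,1}(0,T;Q)$ by $\langle f(t),q\rangle=\ell(t)u$, and let
$$\Sigma=\{\zeta\in Q:\langle\zeta,v\rangle\le\Psi(v)\text{ for all }v\in Q\}.$$
This set is closed and convex, and contains $0$. By density, a state $q$ lies in $S_0(t)$ exactly when
$$\langle f(t)-q,v\rangle\le\Psi(v)+\tfrac12\|v\|^2\qquad\text{for all }v\in Q.$$
Replacing $v$ by $sv$ and letting $s\downarrow0$ removes the last term. Thus $S_0(t)=f(t)-\Sigma$.

**Lemma 4.**

(a) *The sets $S_\varepsilon(t)$ are bounded in $Q$, uniformly in $\varepsilon\ge0$ and $t$.*

(b) *Suppose that $\varepsilon\to0$ along a sequence, $t_\varepsilon\to t$, $q_\varepsilon\in S_\varepsilon(t_\varepsilon)$ and $q_\varepsilon\rightharpoonup q$. Then $q_\varepsilon\to q$ strongly, $\mathcal W_\varepsilon(q_\varepsilon)\to\mathcal W_0(q)$, and $q\in S_0(t)$.*

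(c) *As $\varepsilon\to0$,*
$$\eta_\varepsilon:=\sup_{t\in[0,T]}\ \sup_{q\in S_\varepsilon(t)}\Big(\operatorname{dist}\big(q,S_0(t)\big)+|\mathcal W_\varepsilon(q)-\mathcal W_0(q)|\Big)\to0.$$

*Proof.* (a) Take $\hat q=0$ in (2). By (6) and (4),
$$c\|q\|^2\le\mathcal W_\varepsilon(q)\le\langle f(t),q\rangle+e^{4L}\Psi(q)\le C\|q\|.$$

(b) Fix a Lipschitz state $\hat q$. By Rellich's theorem, $z_\varepsilon\to z$ in $L^2$. So (5) gives $\mathcal D_\varepsilon(q_\varepsilon,\hat q)\to\Psi(\hat q-q)$. Passing to the limit in (2) with the help of (6), we obtain
$$\limsup_{\varepsilon\to0}\mathcal W_\varepsilon(q_\varepsilon)\le\mathcal W_0(\hat q)-\langle f(t),\hat q-q\rangle+\Psi(\hat q-q).\tag{7}$$
The right side is continuous in $\hat q$, so (7) holds for all $\hat q\in Q$.

The choice $\hat q=q$ gives $\limsup\mathcal W_\varepsilon(q_\varepsilon)\le\mathcal W_0(q)$. By Lemma 3, $q_\varepsilon\to q$ strongly and $\mathcal W_\varepsilon(q_\varepsilon)\to\mathcal W_0(q)$. Now (7) says that $q\in S_0(t)$.

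(c) Otherwise there are $\varepsilon\to0$, times $t_\varepsilon$ and states $q_\varepsilon\in S_\varepsilon(t_\varepsilon)$ for which the bracket stays bounded away from zero. By (a), a subsequence satisfies the assumptions of (b). Along it, $\mathcal W_\varepsilon(q_\varepsilon)-\mathcal W_0(q_\varepsilon)\to0$ and
$$\operatorname{dist}(q_\varepsilon,S_0(t_\varepsilon))\le\|q_\varepsilon-q\|+\|f(t_\varepsilon)-f(t)\|\to0.$$
This is a contradiction. ∎

## 5. The evolution

The linear problem is solved by the following classical result of Moreau [M].

> Let $\Sigma$ be a nonempty closed convex subset of a Hilbert space $Q$. Let $f\in W^{1,1}(0,T;Q)$, $S_0(t)=f(t)-\Sigma$ and $q^0\in S_0(0)$. Then there is $q\in W^{1,1}(0,T;Q)$ such that $q(0)=q^0$, $q(t)\in S_0(t)$ for all $t$, and for a.e. $t$
> $$\langle\dot q(t),q(t)-\hat q\rangle\le0\qquad\text{for all }\hat q\in S_0(t).\tag{8}$$

By the Hahn–Banach theorem, $\Psi(v)=\max_{\zeta\in\Sigma}\langle\zeta,v\rangle$. So (8) says that $\langle f-q,\dot q\rangle=\Psi(\dot q)$. Together with $f-q\in\Sigma$, this is the inclusion $f-q\in\partial\Psi(\dot q)$, which is the system in the theorem. It also gives
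$$\frac d{dt}\mathcal E_0(t,q(t))=-\Psi(\dot q)-\langle\dot f,q\rangle.$$
Since $\operatorname{Diss}_0(q;t)=\int_0^t\Psi(\dot q)\,ds$, the map $q$ is an energetic solution at level $0$.

**Lemma 5.** *Let $q$ be as in Moreau's theorem, and let $p$ be an energetic solution at a level $\varepsilon\ge0$. Then, for all $t$,*
$$\|p(t)-q(t)\|^2\le\|p(0)-q(0)\|^2+\eta_\varepsilon\Big(4+2\int_0^T\|\dot q\|\,ds\Big).$$

*Proof.* Put $\xi=f-q$, which takes values in $\Sigma$. We first show that
$$\big[\langle\xi,p\rangle\big]_0^t\le\operatorname{Diss}_\varepsilon(p;t)+\int_0^t\langle\dot\xi,p\rangle\,ds.\tag{9}$$
For any partition of $[0,t]$, the left side equals
$$\sum_i\langle\xi(t_i),p(t_i)-p(t_{i-1})\rangle+\sum_i\int_{t_{i-1}}^{t_i}\langle\dot\xi(s),p(t_{i-1})\rangle\,ds.$$
The first sum is at most $\operatorname{Diss}_\varepsilon(p;t)$, by the definition of $\Sigma$ and (5).

For the second sum, note that $\Psi$ vanishes on the subspace $U\times\{0\}$. So $\Sigma$ is orthogonal to this subspace, and hence so is $\dot\xi$. Only the plastic component $z$ of $p$ therefore enters the sum.

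By (3) and (5), $z$ has finite variation in $L^1$, so it is $L^1$-continuous outside a countable set of times. It is bounded in $H^1$ by Lemma 4(a), so it is weakly $H^1$-continuous outside the same set. By dominated convergence, the second sum tends to $\int_0^t\langle\dot\xi,p\rangle\,ds$ as the mesh tends to zero. This proves (9).

Add (9) to the energy balance (3) for $p$. The load and the dissipation cancel, leaving
$$\big[\mathcal W_\varepsilon(p)-\langle q,p\rangle\big]_0^t\le-\int_0^t\langle\dot q,p\rangle\,ds.$$
Adding $\big[\frac12\|q\|^2\big]_0^t=\int_0^t\langle\dot q,q\rangle\,ds$ gives
$$\Big[\tfrac12\|p-q\|^2+\mathcal W_\varepsilon(p)-\mathcal W_0(p)\Big]_0^t\le\int_0^t\langle\dot q,q-p\rangle\,ds.$$
By (8), the integrand is at most $\|\dot q(s)\|\operatorname{dist}(p(s),S_0(s))\le\eta_\varepsilon\|\dot q(s)\|$. Also $|\mathcal W_\varepsilon(p)-\mathcal W_0(p)|\le\eta_\varepsilon$ at both endpoints. The claim follows. ∎

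**Proof of the theorem.** By Lemma 4(b), $q^0\in S_0(0)$ and $q_\varepsilon(0)\to q^0$ strongly. Let $q$ be Moreau's solution starting from $q^0$. Since $\eta_0=0$, Lemma 5 shows that $q$ is the only energetic solution at level $0$ with this initial value.

Lemma 5 with $p=q_\varepsilon$, together with Lemma 4(c), gives $\sup_t\|q_\varepsilon(t)-q(t)\|\to0$. Next, by Lemma 4(a),
$$|\mathcal E_\varepsilon(t,q_\varepsilon(t))-\mathcal E_0(t,q(t))|\le\eta_\varepsilon+C\|q_\varepsilon(t)-q(t)\|,$$
so the energies converge uniformly. Subtracting the energy balances (3) for $q_\varepsilon$ and $q$ shows that the dissipations converge uniformly too. ∎

## 6. Comparison with the statement in [GS]

We check that the setting of [GS, Theorem 8.1] satisfies our hypotheses. Their $\widehat W_p$ is our $W_p$, and their $\Gamma_D$ is our $\Gamma$.

**Energy densities.** Extend their $W_e$ by $+\infty$ where $\det F\le0$. They assume the lower bound in (H1). They state the expansion in terms of $E=\frac12(F^\top F-I)$. For $F=I+A$ we have $E=A^{\rm sym}+O(|A|^2)$, so (H1) follows. Their hardening density has compact effective domain and the expansion in (H2).

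**Boundary.** They assume that $\Gamma$ and $\partial\Omega\setminus\Gamma$ are both relatively open. These sets are then compact and disjoint. Choose a smooth $\chi$ equal to $1$ near the first and to $0$ near the second. For $u\in U$, the function $\chi u$ lies in $H_0^1$, so it is a limit of test functions. The function $(1-\chi)u$ is the limit of $(1-\chi)u_n$, where $u_n\in C^\infty(\overline\Omega)$ tends to $u$ in $H^1$. This proves (H4). Hypothesis (H4) also holds for mixed problems in which $\Gamma$ has Lipschitz boundary in $\partial\Omega$ [ADD, Appendix].

**Load.** They take $\ell$ of class $C^1$ in time. They write its values in the dual of a space $W^{1,q_y}$ with $q_y>3$, but they pose the limit problem on $U$ and apply $\ell$ to weak $H^1$ limits. We therefore read their assumption as $\ell\in C^1([0,T];U^*)$, which implies (H5).

**Dissipation.** Their distance is (1) with $\rho=r/2$, where $r$ is the yield threshold. They write the limit density both as $\frac r2|\hat z-z|$ and as $r|\hat z-z|$. By (4), the first is the one that matches their scaling. Our theorem covers every $\rho>0$.

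**Hardening.** Hypothesis (H3) is the coercivity condition of [GS, Theorem 5.1]. It is not displayed again in Theorem 8.1. However, the text after that theorem treats it as included in the assumptions, and their Lemma 8.2 uses it.

To cover the reading in which (H3) is not assumed, we add the following supplement. It applies under their boundary assumption, because a compact surface without boundary does not lie in a plane.

**Supplement.** *If $\Gamma$ does not lie in a plane, the theorem holds without (H3).*

*Proof.* Without (H3), Lemma 2(b) becomes $w_\varepsilon(X)+|z|^2\ge c\,m_\varepsilon(X)^2$. This part of the lemma was used only in Lemma 3 and in (6). In Lemma 3 the extra terms are bounded by $\|z_\varepsilon-z\|_2^2+\int_{\Omega\setminus G_\varepsilon}|z_\varepsilon|^2$, which tends to zero by Rellich's theorem.

To recover (6) it suffices, by scaling, to show that $\|z\|_2\le Cd$ whenever $d^2:=\mathcal W_1(q)<\infty$. Let $\bar z$ be the mean of $z$, and put $P=e^{\bar z}$ and $y=\mathrm{id}+u$. Lemma 1 and Poincaré's inequality give $\|z-\bar z\|_2\le Cd$. From (H1) and the identity
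$$\nabla y\,P^{-1}-R=(\nabla y\,e^{-z}-R)e^zP^{-1}+R(e^z-P)P^{-1}$$
we get $\|\operatorname{dist}(\nabla y\,P^{-1},SO(3))\|_2\le Cd$.

Apply rigidity to $y\circ P^{-1}$ on $P\Omega$. The rigidity constant is uniform over uniformly bi-Lipschitz images of $\Omega$ [FJM2], and $|\bar z|\le L$. As in Lemma 2(c), we obtain $R\in SO(3)$ and $b\in\mathbb R^3$ with
$$\|(I-RP)x-b\|_{L^2(\Gamma)}\le Cd.$$
Since $\Gamma$ does not lie in a plane, $\|\cdot\|_{L^2(\Gamma)}$ is a norm on affine maps. Hence $|I-RP|\le Cd$. As $e^{2\bar z}=(RP)^\top RP$, this gives $|\bar z|\le Cd$, and so $\|z\|_2\le Cd$. ∎

The assumption $\mu>0$, which [GS] also make, is essential for Lemma 4(b). Our argument does not cover the gradient-free theorem of [MS].
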